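# The Joint Fragment: Adjacency, Guards and Maslov's Class in One Decidable Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce the *joint fragment* $\mathcal{JF}$ of first-order logic without equality. It contains the adjacent fragment, the guarded and triguarded fragments, Maslov's class $\overline{\mathrm K}$ and the uniform one-dimensional fragment, and with them the fluted fragment, two-variable logic and Gödel's class. These logics may be nested and may share predicates, provided that each predicate of arity three or more keeps a single role. In addition, witnesses may violate adjacency in contexts with any number of variables. We show that $\mathcal{JF}$ has the finite model property and that its satisfiability problem is Tower-complete. The same holds when guarded negation is added over a reserved signature. Finally, we show that identifying any two roles, liberalizing the rule for witnesses, or admitting equality leads to undecidability.

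## 1. Introduction

A century of work on the decision problem has found only a few ways of restricting first-order syntax that yield decidability. B. Bednarczyk, D. Kojelis and I. Pratt-Hartmann [3] sort them into four families, according as one limits the quantifier prefix, the number of variables, the range of quantification or the order of arguments. If equality is left aside, two-variable logic is absorbed, up to normal form, by a larger logic from each of the other three families:

1. *Maslov's class* $\overline{\mathrm K}$ [12, 7], which also contains Gödel's prefix class $\forall^2\exists^*$.
2. The *triguarded fragment* [11], which extends the guarded fragment [1] by waiving guards on formulas with at most two free variables.
3. The *adjacent fragment* [3], in which neighbouring arguments of an atom must be variables whose indices differ by at most 1. It contains the fluted fragment, and is shown in [3] to become undecidable if any further argument sequence is admitted.

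None of these three logics contains another, and each has its own decidability proof. In this paper we show that they are parts of a single decidable logic.

There is an evident obstacle. The sentence $\forall xyz\,p(xyz)$ is adjacent and belongs to Maslov's class, while $\forall xyz\,(p(xyz)\to\exists w\,\gamma)$ is guarded, up to a trivial rewriting. Together they express any sentence of the undecidable class $\forall^3\exists$. Here a ternary predicate changes its role from one conjunct to the next. We show that it is enough to prevent this.

We give each predicate of arity at least three one of three *kinds*. The *linear* predicates serve in adjacent formulas, the *uniform* ones in Maslov's formulas, and the *sparse* ones as guards. Unary and binary predicates are unrestricted. Under a guard, and in witnesses for a pair of elements, predicates of *all* kinds may take *arbitrary* argument sequences. Thus the conjunction of

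$$
\begin{aligned}
&\forall x_1x_2x_3\,\big(r(x_1x_2)\wedge r(x_2x_3)\to p(x_1x_2x_3)\big),\\
&\forall xy\,\exists z\,g(xyz)\ \wedge\ \forall xyz\,\big(g(xyz)\to p(xzy)\wedge\neg p(zxy)\wedge u(xyz)\big),\\
&\forall xyz\,\exists w\,\big(u(xyz)\to r(xw)\wedge r(yw)\wedge r(zw)\big)
\end{aligned}
$$

is in the joint fragment, with $p$ linear, $g$ sparse and $u$ uniform. The fragment also has a rule with no counterpart in the three logics. Witnesses may replace both ends of an adjacent context, of any length, independently of one another, as in

$$
\forall x_1x_2x_3x_4\,\exists yz\,\big(p(x_1x_2x_3x_4)\to p(yx_2x_3x_4)\wedge p(x_1x_2x_3z)\wedge\neg p(yx_2x_3z)\big).
$$

Our main result is that $\mathcal{JF}$ has the finite model property and a Tower-complete satisfiability problem (Theorem 11). So the combination is no harder than the fluted fragment alone. One random construction deals with all the constituent logics together.

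The closest earlier result is the observation in [3, Sec. 5] that the reduction of the adjacent fragment to two variables leaves predicates of arity at most two undisturbed. This handles the conjunction of an adjacent sentence with, say, a triguarded one, provided they have no wider predicate in common. It does not apply once guards or witnesses constrain the wide predicates of the adjacent part, and it does not combine guards with Maslov's class.

We borrow several ideas. Random models were introduced for Gödel's class by Y. Gurevich and S. Shelah [9], and have been used for Maslov's class [7] and for the guarded and triguarded fragments [5]. See also O. Fiuk's recent simplified treatment of Maslov's class [6]. Our colours iterate the connector-types of [14]. Building a model in order of primitive length, while keeping track of palindromic factors, is due to [3], and rests on two theorems of Pratt-Hartmann [13].

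The result has limits. It does not cover equality, so the results of [3] on equality are not subsumed, and it does not cover the Bernays–Schönfinkel class. Theorem 13 shows that both omissions are forced. We do not claim that $\mathcal{JF}$ is maximal in every direction.

Sec. 2 defines the fragment and gives a normal form. Sec. 3 collects facts about words. Sec. 4 describes the random construction, and Sec. 5 shows that it produces models. Sec. 6 adds guarded negation, and Sec. 7 contains the undecidability results.

## 2. Preliminaries

Signatures are relational, without constants or equality. Formulas are in negation normal form, and are identified up to renaming of bound variables. We write $\|\varphi\|$ for the number of symbols in $\varphi$, and put $\mathfrak t(0,m)=m$ and $\mathfrak t(k+1,m)=2^{\mathfrak t(k,m)}$. For the class Tower, see [15].

We identify tuples with words, and write $\mathbf x_k$ for $x_1\cdots x_k$. If $\bar a$ has length $k$ and $f\colon[1,m]\to[1,k]$, then $\bar a^f=a_{f(1)}\cdots a_{f(m)}$. The function $f$ is *adjacent* if $|f(i+1)-f(i)|\le1$ for all $i<m$. We think of it as a walk of length $m$ on the positions of $\bar a$. By $\theta(\bar v)$ we mean the result of substituting $v_i$ for each $x_i$ in $\theta$. The *support* of a word or atom is the set of its letters or arguments.

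Let each predicate of arity at least 3 be assigned exactly one of the kinds *linear*, *uniform* and *sparse*. Predicates of arity at most 2 have all three kinds. We define by simultaneous induction the set $\mathcal{JF}$ and sets $\mathcal A^{[k]}$ ($k\ge0$), the latter consisting of formulas with free variables among $\mathbf x_k$.

- **(J1)** Every literal is in $\mathcal{JF}$, and $\mathcal{JF}$ is closed under $\wedge$, $\vee$ and existential quantification.
- **(J2)** If $\psi\in\mathcal{JF}$, and $\alpha$ is a sparse atom containing $\bar y$ and all free variables of $\psi$, then $\forall\bar y\,(\alpha\to\psi)\in\mathcal{JF}$.
- **(J3)** If $\theta\in\mathcal A^{[k]}$ and $\bar v$ is any word of $k$ variables, then $\theta(\bar v)\in\mathcal{JF}$.
- **(J4)** Let $\psi=Q_1y_1\cdots Q_my_m\,\mu$ have at most one free variable. Let $\mu$ be built by $\wedge$ and $\vee$ from *components*, each a uniform literal or a $\mathcal{JF}$-formula with at most two free variables. Let $V$ be a set of variables, each free in $\psi$ or universally quantified before all existential quantifiers of the prefix. Suppose that the set of free variables of each component has at most one member, or equals $V$, or has an existential variable as its last-quantified member. Then $\psi\in\mathcal{JF}$.
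- **(A1)** If $p$ is linear of arity $k$, then $p(\mathbf x_k)$ and $\neg p(\mathbf x_k)$ are in $\mathcal A^{[k]}$. If $k\le2$, so is every $\mathcal{JF}$-formula with free variables among $\mathbf x_k$.
- **(A2)** $\mathcal A^{[k]}$ is closed under $\wedge$ and $\vee$. If $\theta\in\mathcal A^{[m]}$ and $f\colon[1,m]\to[1,k]$ is adjacent, then $\theta(\mathbf x_k^f)\in\mathcal A^{[k]}$.
- **(A3)** If $\theta\in\mathcal A^{[k+1]}$, then $\exists x_{k+1}\theta$ and $\forall x_{k+1}\theta$ are in $\mathcal A^{[k]}$.
- **(A4)** Let $k\ge2$, and let $\bar y,\bar z$ be disjoint lists of new variables. Let $\gamma$ be built by $\wedge$ and $\vee$ from formulas $\theta(u\,x_2\cdots x_{k-1}\,v)$, where $\theta\in\mathcal A^{[k]}$, $u$ is among $x_1,\bar y$, and $v$ is among $x_k,\bar z$. Then $\exists\bar y\,\exists\bar z\,\gamma\in\mathcal A^{[k]}$.

A sentence $\varphi$ is in the *joint fragment* if it can be placed in $\mathcal{JF}$ for some assignment of kinds, using only classes $\mathcal A^{[k]}$ with $k\le\|\varphi\|$. No formula in a derivation is longer than $\varphi$. Hence membership can be decided, and a derivation found, in elementary time.

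**Proposition 1.** *The joint fragment contains the equality-free, constant-free sentences of the adjacent, guarded, triguarded and uniform one-dimensional fragments, and of Maslov's class in prenex form. It contains Gödel's class $\forall^2\exists^*$ under every assignment of kinds.*

*Proof.* For the adjacent fragment, make all predicates linear and use (A1)–(A3) and (J3).

By (A1), (A3) and (J3), any $\mathcal{JF}$-formula with at most two free variables may be universally quantified. With (J1), this gives Gödel's class. With (J1) and (J2), and all predicates sparse, it gives the guarded and triguarded fragments.

Now make all predicates uniform. The sentences obtained by applying (J4) to literals are the prenex sentences of Maslov's class [7]. The quantifier blocks of the uniform one-dimensional fragment [10] are instances of (J4) if universal, and of (J1) if existential. ∎

A sentence is in *normal form* if it is a conjunction of sentences of the following forms, with $\gamma$ quantifier-free.

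- **(N1)** $\forall\mathbf x_k\exists x_{k+1}\,\gamma$, where each atom of $\gamma$ is $p(\mathbf x_{k+1}^f)$ with $p$ linear and $f$ adjacent.
- **(N2)** $\forall\mathbf x_k\exists\bar y\,\exists\bar z\,\gamma$, where $k\ge 2$ and each atom of $\gamma$ is $p(u\,x_2\cdots x_{k-1}\,v)$ with $p$ linear and $u,v$ as in (A4).
- **(N3)** $\forall\bar x\,(\alpha\to\exists\bar y\,\gamma)$, where $\alpha$ is a sparse atom with support $\bar x$, and $\gamma$ is arbitrary.
- **(N4)** $\forall\bar x\,Q_1y_1\cdots Q_my_m\,\gamma$, where each atom of $\gamma$ is uniform, and its support has at most one member, or equals $\bar x$, or has an existential variable as its last-quantified member.

**Lemma 2.** *From a $\mathcal{JF}$-sentence $\varphi$ we can compute, in elementary time, a normal-form sentence that entails $\varphi$ and holds in some expansion of every model of $\varphi$. Its arities, and the number of variables in each conjunct, are $O(\|\varphi\|)$.*

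*Proof.* Fix a derivation without repetitions. Name each formula that it places in $\mathcal{JF}$ by a new sparse predicate, applied to the free variables of that formula. Name each formula that it places in $\mathcal A^{[k]}$ by a new linear predicate, applied to $\mathbf x_k$.

For each step, write the universally closed implication from the name of the conclusion to the conclusion with its premises replaced by their names. Also assert the name of $\varphi$. Premises occur only positively, so the result entails $\varphi$. Interpreting each name by its formula gives the required expansion.

It remains to check the forms.

- Rules (A1)–(A3) give (N1), with a vacuous existential quantifier where necessary, and (A4) gives (N2).
- Rule (J1) gives (N3), guarded by the name of the conclusion. So does (J3), if we existentially quantify those variables of $\bar v$ that are not free in the conclusion.
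- Rule (J2) gives (N3), guarded by $\alpha$.
- Rule (J4) gives (N4), once the variables of $V$ are moved to the front.

For (A1) and (J4), recall that names of arity at most 2 have all three kinds. ∎

## 3. Taut words

A word $\bar a$ *generates* $\bar b$ if $\bar b=\bar a^f$ for some surjective adjacent $f$. Generation is transitive. A word is *primitive* if no shorter word generates it. A *defect* of a word is a pair of positions $i<j$ such that the factor from $i$ to $j$ is a palindrome. A palindrome of length at least 2 is generated by its first half, and so is not primitive.

**Lemma 3** ([13, Thms. 1 and 4]; see [3, Sec. 3]).

1. *Every word has a primitive generator, which is unique up to reversal.*
2. *Let $\bar p$ be primitive, and let $\bar p^f=\bar p^g$ with $f,g$ surjective and adjacent. Then, for each $i$, the positions $f(i)$ and $g(i)$ are related by the equivalence relation generated by the defects of $\bar p$.*

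In the situation of (2), it follows that $\bar a^f=\bar a^g$ for every word $\bar a$ of length $|\bar p|$ that has all the defects of $\bar p$.

A surjective walk passes through every interior position strictly between a visit to one end and a visit to the other. This gives the next lemma, which also appears in [3, Sec. 3].

**Lemma 4.** *Let $\bar cz=\bar p^f$, where $f$ is surjective and adjacent and $z$ does not occur in $\bar c$. Then, up to reversal, $\bar p=\bar dz$, and $f$ visits the last position only at its last step. The same holds symmetrically for first letters.*

*Proof.* The final position of the walk carries $z$, and so is visited at no earlier step. It therefore cannot be an interior position. ∎

Call $\bar s$ *taut* if $y\bar sz$ is primitive, where $y$ and $z$ are distinct letters not in $\bar s$. The second part of the next lemma is a variant of a case analysis in [3, Sec. 5].

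**Lemma 5.**

1. *For each word $\bar s$ there are a taut word $\bar e$ and a surjective adjacent $f$ such that $u\bar sv=(u\bar ev)^f$ for all letters $u,v$. The walk $f$ visits the two end positions only at its first and last steps, respectively.*
2. *Let $\bar e$ be taut, and let $y$ not occur in $\bar ev$. Then either $y\bar ev$ is primitive, or $\bar ev$ ends in a palindrome of length at least 2.*

*Proof.* For (1), apply Lemma 4 at both ends of a primitive generator of $y\bar sz$.

For (2), let $y\bar ev=\bar p^f$ with $f$ surjective and adjacent and $\bar p$ shorter. By Lemma 4, we may suppose that $f$ starts at position 1 and never returns to it. If the last step of $f$ is stationary, then $\bar ev$ ends in $vv$. Any other stationary step would repeat a letter inside $\bar e$, contrary to tautness.

So we may assume that $f$ consists of at least two maximal strictly monotone legs. The first is longer than the second, since $f$ does not return to position 1. If the last leg is no longer than its predecessor, then $y\bar ev$ ends in a palindrome of length at least 3. This palindrome begins with $v$, and so lies within $\bar ev$.

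Otherwise, a shortest leg is neither first nor last. Say it has $t$ steps. Together with $t$ steps of each neighbouring leg, it traces a factor $c\,\bar u\,d\,\tilde u\,c\,\bar u\,d$, where $\tilde u$ is the reversal of $\bar u$. The first and last legs are each longer than their neighbour, so this factor lies within $\bar e$. Replacing it by $c\,\bar u\,d$ gives a shorter generator of $y\bar ez$, contrary to tautness. ∎

## 4. Colouring words and sets

For this section and the next, fix a normal-form sentence $\varphi$ and a model $\mathfrak A\models\varphi$. Let $n\ge2$ bound the arities in $\varphi$ and the number of variables in each conjunct.

We define the *record* and the *colour* of $\bar a\in A^k$ by downward induction on $k\le n$. The record of $\bar a$ consists of:

- the pairs of positions at which $\bar a$ has equal letters;
- the pairs $(p,f)$, with $f$ adjacent, such that $\mathfrak A\models p[\bar a^f]$;
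- if $k<n$, the set $\{\mathrm{col}(\bar aa)\mid a\in A\}$.

The colour $\mathrm{col}(\bar a)$ is the family of the records of the words $\bar a^f$, indexed by the adjacent $f\colon[1,m]\to[1,k]$ with $k\le m\le n$. There are at most $\mathfrak t(O(n),\|\varphi\|)$ colours. Two properties are immediate.

- **(C1)** For $f$ as above, $\mathrm{col}(\bar a^f)$ depends only on $\mathrm{col}(\bar a)$ and $f$. We write it $\mathrm{col}(\bar a)^f$.
- **(C2)** If $\mathrm{col}(\bar a)=\mathrm{col}(\bar a')$ and $|\bar a|<n$, then for every $a$ there is an $a'$ with $\mathrm{col}(\bar aa)=\mathrm{col}(\bar a'a')$.

We now describe a non-deterministic procedure. Given a finite set $B$, it colours all words over $B$ of length at most $n$, and builds a structure $\mathfrak B$ on $B$. The *large factors* of a word are the word itself and the results of deleting its first letter, its last letter, or both. A tuple $\bar a$ over $A$ is a *template* for a word $\bar b$ over $B$ of the same length if corresponding large factors have the same colours.

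**Step 1 (words).** Give the empty word the colour that it has in $\mathfrak A$. Then proceed in stages $k=1,\dots,n$. At stage $k$, take one word $\bar p$ from each reversal class of primitive words of length $k$. *Choose* $\bar a\in A^k$ whose proper large factors have the colours of those of $\bar p$. For every surjective adjacent $f$ of length at most $n$, give $\bar p^f$ the colour $\mathrm{col}(\bar a^f)$.

If an atom $p(\bar b)$ is linear, or has at most two distinct arguments, make it true just in case the colour of $\bar b$ records that $p$ holds.

**Step 2 (uniform atoms).** For each $Y\subseteq B$ with $3\le|Y|\le n$, *choose* a map $h\colon Y\to A$ that preserves the colours of single letters. Give each uniform atom $p(\bar b)$ with support $Y$ the truth value of $p(h\bar b)$ in $\mathfrak A$.

**Step 3 (sparse atoms).** Take the sets $Y$ with $3\le|Y|\le n$ in order of increasing size, and *choose* one of the following.

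- Make all sparse atoms with support $Y$ false.
- Take a map $h\colon Y\to A$, if there is one, that preserves all colours and truth values so far settled over $Y$. Copy the sparse atoms with support $Y$ along $h$.

The results of this procedure are called *admissible* structures. The maps $h$ need not be injective.

**Lemma 6.** *Step 1 can always be carried out, whatever the earlier choices, and it gives no word two colours. Moreover, every word $\bar b$ of length at most $n$ has the following properties.*

- *(a) It has a template.*
- *(b) $\mathrm{col}(\bar b^f)=\mathrm{col}(\bar b)^f$ for every adjacent $f$ whose length is between $|\bar b|$ and $n$.*
- *(c) Every tuple over $A$ with the colour of $\bar b$ has all the defects of $\bar b$.*
- *(d) If $\bar a$ has the colour of $\bar b$, $p$ is linear and $f$ is adjacent, then $\mathfrak B\models p[\bar b^f]$ if and only if $\mathfrak A\models p[\bar a^f]$.*

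*Proof.* We show by induction on the stage that (a)–(c) hold for all words coloured so far. Let $\bar p$ be the primitive word under consideration.

*A choice exists.* This is clear if $|\bar p|=1$. Otherwise write $\bar p=b\bar mb'$, and let $a\bar c$ be a template for $b\bar m$. Then $\bar c$ has the colour of $\bar m$. Since $\bar mb'$ also has a template, (C2) yields $a'$ with $\mathrm{col}(\bar ca')=\mathrm{col}(\bar mb')$. We may therefore choose $a\bar ca'$.

*No word receives two colours.* Let $\bar a$ be the tuple chosen. By Lemma 3(1), different choices colour different words. Each defect of the primitive word $\bar p$ lies within a proper large factor, so $\bar a$ has that defect by (c). Hence $\bar p^f=\bar p^g$ implies $\bar a^f=\bar a^g$, by Lemma 3(2).

*Properties (a)–(c).* For surjective $f$, property (b) follows from the construction, by composing walks.

Let $\bar b=\bar p^g$ be newly coloured. Deleting the first or last step of $g$, or both, leaves a walk that still visits every interior position of $\bar p$. So each non-empty large factor of $\bar b$ is generated by a large factor of $\bar p$. By the surjective case of (b), $\bar a^g$ is a template for $\bar b$. This is (a).

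If $f$ is not surjective, it is a walk on a proper large factor of $\bar b$. Then (b) follows by using a template and induction on $|\bar b|$.

For (c), it suffices to consider one template, since colours record equalities. A defect other than the whole word lies within a proper large factor, and we use induction on $|\bar b|$. If $\bar b$ is itself a palindrome, it is generated by its first half. By (b), its colour is then that of a palindrome.

*Property (d).* Colours record adjacent atoms, so we may take $\bar a$ to be a template. If $f$ is surjective, apply (b). If not, pass to a proper large factor and use induction on $|\bar b|$. ∎

Steps 2 and 3 can always be carried out as well. Each choice in the procedure has a *support*, namely that of $\bar p$, or the set $Y$. Its available outcomes depend only on earlier choices whose supports are contained in its own. Consequently, the restriction of an admissible structure to a subset $X$ is admissible. Conversely, we can extend an admissible structure on $X$ by a new element $*$, by making the choices that involve $*$ in the order of the procedure.

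Call a map $h\colon X\to A$ *faithful* if it preserves the colours of all words over $X$ and the truth values of all atoms over $X$. To make a choice *according to* $h$ is to use $h(\bar p)$ in Step 1, or $h{\restriction}Y$ in Steps 2 and 3. If $h$ preserves everything so far settled on the support of a choice, then that option is available, and $h$ also preserves what the choice settles.

**Lemma 7.** *In an admissible structure, there is a faithful map on $X$ whenever $|X|\le2$, and whenever $X$ is the support of a true sparse atom.*

*Proof.* If $|X|\le2$, take a template for a word listing $X$ without repetition. Every word over $X$ is generated by a large factor of that word, so Lemma 6(b) applies. In the remaining case, Step 3 must have used its second option for $X$. ∎

An admissible structure $\mathfrak B$ is *rich* if the following holds for every $X\subseteq B$ with $|X|\le n$. Every admissible extension of $\mathfrak B{\restriction}X$ by one element $*$ is realized, colours included, by some $b\in B\setminus X$.

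**Lemma 8.** *There is a non-empty rich admissible structure with at most $\mathfrak t(O(n),\|\varphi\|)$ elements.*

*Proof.* Let $M$ bound the number of distinct outcomes of one choice. Let $c$ be the number of choices made on a set of $n+1$ elements, and put $\varepsilon=M^{-c}$.

Run the procedure on a set of $N$ elements. Make each choice uniformly among its available outcomes, using its own independent source of randomness.

Fix $X$, and condition on the choices with support inside $X$. The structures on the sets $X\cup\{b\}$, for $b\notin X$, are then independent. Each of them equals any given admissible extension with probability at least $\varepsilon$. In particular, there are at most $1/\varepsilon$ such extens. Hence richness fails with probability at most

$$(N+1)^n\,\varepsilon^{-1}\,(1-\varepsilon)^{N-n}.$$

This is less than 1 for some $N=O((n/\varepsilon)^2)$. ∎

## 5. Upper bounds for $\mathcal{JF}$

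To find a witness in a rich structure, it is enough to say how the choices involving a new element $*$ should be made. Choices that we do not mention may be made arbitrarily.

**Lemma 9.** *Take an admissible structure on $X$, and a word $\bar b$ over $X$ with $|\bar b|<n$. Let $\bar a$ have the colour of $\bar b$, and let $a\in A$. Then the Step 1 choices involving $*$, up to stage $|\bar b|+1$, can be made so that $\mathrm{col}(\bar b*)=\mathrm{col}(\bar aa)$.*

*Proof.* We use induction on $|\bar b|$. If $\bar b$ is empty, choose $a$ for the word $*$. Otherwise, by (C2), we are free to replace $\bar a$ by any tuple of the same colour, adjusting $a$ accordingly.

Suppose $\bar b*$ is primitive. Take $\bar a$ to be a template for $\bar b$. Apply the inductive hypothesis to $\bar b$ and $\bar a$ with their first letters deleted. All proper large factors of $\bar b*$ then have the colours of those of $\bar aa$. So we may choose $\bar aa$ at stage $|\bar b|+1$.

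Suppose $\bar b*$ is not primitive. By Lemma 4, $\bar b*=(\bar d*)^f$, where $\bar d$ is shorter than $\bar b$ and $f$ visits the last position only at its last step. Let $g$ be $f$ without that step, so that $\bar b=\bar d^g$. Let $\bar c$ be a template for $\bar d$. By Lemma 6(b), we may take $\bar a=\bar c^g$. By the inductive hypothesis, we can arrange that $\mathrm{col}(\bar d*)=\mathrm{col}(\bar ca)$. Applying $f$ gives the result. ∎

**Lemma 10.** *Every non-empty rich admissible structure $\mathfrak B$ is a model of $\varphi$.*

*Proof.* We take the four forms of conjunct in turn.

*Form (N1).* Given $\bar b\in B^k$, take a template $\bar a$, and a witness $a$ for $\bar a$ in $\mathfrak A$. By Lemma 9 and richness, some $b$ satisfies $\mathrm{col}(\bar bb)=\mathrm{col}(\bar aa)$. By Lemma 6(d), $\mathfrak B\models\gamma[\bar bb]$.

*Form (N2).* Let $b\bar sb'\in B^k$ be given. Take $\bar e$ and $f$ for $\bar s$ as in Lemma 5(1), and let $a\bar ca'$ be a template for $b\bar eb'$. Apply the conjunct in $\mathfrak A$ to $(a\bar ca')^f$, obtaining witnesses for $\bar y$ and $\bar z$.

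We find matching elements of $B$ one at a time, each distinct from all elements used so far. Call $b$ and the elements found for $\bar y$ *left letters*. Call $b'$ and those found for $\bar z$ *right letters*. Each left letter $u$ has a counterpart $u^\circ\in A$, and each right letter $v$ a counterpart $v^\circ\in A$, beginning with $a$ for the left letter $b$ and $a'$ for the right letter $b'$. We maintain the following invariant:

> $u^\circ\bar c\,v^\circ$ is a template for $u\bar ev$, for every left letter $u$ and right letter $v$.

By symmetry, it suffices to show how to add a left letter $*$ with a given counterpart $w$. By Lemma 9, applied to reversed words, we can make the choices up to stage $|\bar e|+1$ so that $\mathrm{col}(*\bar e)=\mathrm{col}(w\bar c)$. Now consider each right letter $v$.

Suppose $*\bar ev$ is primitive. Its proper large factors $*\bar e$, $\bar ev$ and $\bar e$ already have the required colours, so we may choose $w\bar cv^\circ$ for it at stage $|\bar e|+2$. For different $v$, these words lie in different reversal classes, so the choices do not conflict.

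Suppose $*\bar ev$ is not primitive. By Lemma 5(2), $\bar ev$ ends in a palindrome of length at least 2. By Lemma 6(c), $\bar cv^\circ$ ends in a palindrome of the same length. Let $g$ be the walk that runs from the first position to the centre of this palindrome, and then retraces its first half. Then $*\bar ev=(*\bar e)^g$ and $w\bar cv^\circ=(w\bar c)^g$. By Lemma 6(b), these two words have the same colour.

Richness now supplies an element of $B$ for $*$, and the invariant is preserved. When all witnesses have been found, each word $u\bar sv=(u\bar ev)^f$ has the colour of $(u^\circ\bar cv^\circ)^f$. So every atom of $\gamma$ has the same truth value in $\mathfrak B$ as in $\mathfrak A$.

*Form (N3).* Suppose $\mathfrak B\models\alpha[\bar b]$. By Lemma 7, there is a faithful map $h$ on the support of $\bar b$. Then $\mathfrak A\models\alpha[h\bar b]$, and we may take witnesses for $\bar y$ in $\mathfrak A$.

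Let $a$ be the first of them. Make every choice involving $*$ according to $h\cup\{*\mapsto a\}$. By induction along the procedure, each of these options is available, and the extended map is faithful. By richness, $h$ extends to a faithful map sending some element of $B$ to $a$. Repeating this for the other witnesses, we obtain $\mathfrak B\models\exists\bar y\,\gamma[\bar b]$.

*Form (N4).* Let $\bar b$ be assigned to $\bar x$, and let $X$ be its support. There is a map $h\colon X\to A$ that preserves the colours of letters and all uniform atoms with support $X$. It is given by Step 2 if $|X|\ge3$, and by Lemma 7 otherwise.

We go through the quantifiers $Q_iy_i$, extending $h$ as we do so. We maintain that $h$ preserves the colours of letters, and that the remainder of the sentence holds in $\mathfrak A$ under the $h$-image of the current assignment.

If $y_i$ is universal, let $b$ be its value. If $h(b)$ is not yet defined, let it be any element with the colour of $b$.

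If $y_i$ is existential, take a witness $a$ in $\mathfrak A$. Consider the choices involving $*$ in stages 1 and 2 of Step 1, and in Step 2. They consult only the colours of letters, so they can all be made according to $h\cup\{*\mapsto a\}$. By richness, we obtain a value $b$ for $y_i$ outside the domain of $h$. The map $h\cup\{b\mapsto a\}$ preserves the colour of $b$, and every uniform atom over its domain that contains $b$.

At the end, $h$ preserves every atom of $\gamma$ under the assignment reached. Atoms with at most one variable are determined by the colours of letters. Atoms with support $\bar x$ are preserved by the initial choice of $h$. Any other atom was dealt with when its last variable received a value. Hence $\gamma$ holds in $\mathfrak B$. ∎

**Theorem 11.** *Every satisfiable sentence $\varphi$ of the joint fragment has a model with at most $\mathfrak t(O(\|\varphi\|),\|\varphi\|)$ elements. The satisfiability and finite satisfiability problems for $\mathcal{JF}$ coincide, and are Tower-complete.*

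*Proof.* The size bound follows from Lemmas 2, 8 and 10. Searching through all structures within that bound is a Tower procedure. For hardness, $\mathcal{JF}$ contains the fluted fragment, whose satisfiability problem is Tower-hard [14]. ∎

## 6. Adding guarded negation

The guarded negation fragment $\mathcal{GN}$ of V. Bárány, B. ten Cate and L. Segoufin [2] is built from atoms by $\wedge$, $\vee$, $\exists$, and negations $\alpha\wedge\neg\psi$ in which the atom $\alpha$ contains all free variables of $\psi$. We use three facts from [2].

- Every guarded sentence translates, in polynomial time, to an equivalent $\mathcal{GN}$-sentence.
- Every satisfiable $\mathcal{GN}$-sentence has a model of at most doubly exponential size.
- $\mathcal{GN}$ is invariant under guarded-negation bisimulation. In particular, a structure and any disjoint union of its copies satisfy the same $\mathcal{GN}$-sentences.

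As Sec. 7 shows, $\mathcal{GN}$ cannot share binary predicates with $\mathcal{JF}$. It can, however, use predicates of its own, and these may guard arbitrary $\mathcal{JF}$-formulas.

**Theorem 12.** *Let $\sigma$ and $\tau$ be disjoint signatures, with kinds assigned on $\sigma$. Consider conjunctions of*

- *a $\mathcal{JF}$-sentence $\varphi$ over $\sigma$;*
- *a $\mathcal{GN}$-sentence $\chi$ over $\tau$ and the unary predicates of $\sigma$;*
- *sentences $\forall\bar x\,(t(\bar x)\to\psi)$, where $t\in\tau$ has positive arity and $\psi$ is a $\mathcal{JF}$-formula over $\sigma$.*

*This class has the finite model property, and its satisfiability problem is Tower-complete.*

*Proof.* As in Lemma 2, we may assume that $\varphi$ is in normal form and that each $\psi$ is an atom. Let $\mathfrak A$ be a model. Define colours from its $\sigma$-reduct, with $n$ also bounding the arities in $\tau$.

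The *portrait* of a non-empty tuple $\bar a$ of length at most $n$ consists of its atomic type over $\sigma$ and the colours of all words $\bar a^g$ of length at most $n$. Here $g$ is any function, adjacent or not. The portrait $\pi$ of $\bar a$ determines the portrait $\pi^g$ of $\bar a^g$.

For each realized portrait $\pi$, add a predicate $T_\pi$ holding of the tuples with that portrait. The following statements are guarded, and true in this expansion of $\mathfrak A$.

1. Every element has a portrait, which agrees with its unary predicates. Every portrait of length 1 occurs.
2. Every tuple in a relation $t\in\tau$ has a portrait, which contains the atom $\psi$ for each conjunct $\forall\bar x\,(t(\bar x)\to\psi)$.
3. No tuple has two portraits, and $T_\pi(\bar x)$ implies $T_{\pi^g}(\bar x^g)$.

Let $\mathfrak C$ be a finite model of these statements and $\chi$. Let $B$ be the domain of a disjoint union of $N$ copies of $\mathfrak C$, from which $B$ inherits the relations of $\tau$.

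Call $Y\subseteq B$ *prescribed* if it is the support of a tuple with a portrait. List such a set without repetition, and take a tuple of $\mathfrak A$ with the same portrait. This defines a map $h_Y\colon Y\to A$. By (3), $h_Y$ preserves the portraits of all tuples over $Y$, and the non-empty subsets of $Y$ are prescribed.

Run the procedure of Sec. 4 on $B$. Make each choice with prescribed support $Y$ according to $h_Y$. These maps agree in colours and truth values on common subsets. So, by induction, each such option is available, and each $h_Y$ is faithful. Make all other choices at random.

Let $|X|\le n$, and take an admissible extension of the structure on $X$ by $*$. By (1), each of the at least $N-n$ copies not meeting $X$ has an element $b$ with the colour of $*$. No prescribed set contains both $b$ and a member of $X$. So the argument of Lemma 8 applies, with $(N|C|+1)^n$ in place of $(N+1)^n$. It gives a rich outcome $\mathfrak B$, whose size is again bounded by a tower of linear height.

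By Lemma 10, $\mathfrak B\models\varphi$. The sentence $\chi$ holds in the union of the copies, whose unary predicates agree with those of $\mathfrak B$ by (1). The remaining conjuncts hold by (2) and the faithfulness of the maps $h_Y$. The complexity bounds follow as in Theorem 11. ∎

## 7. Extending the joint fragment

We finish by showing that the main restrictions are needed. We use three known results. Satisfiability and finite satisfiability are undecidable for equality-free $\forall^3\exists$-sentences with predicates of arity at most 2 (Surányi; see [4]). The same is true of $\forall^2\exists$-sentences with equality [8]. Finally, the tile sets that do not tile the plane are recursively inseparable from those that tile it periodically (Gurevich and Koryakov; see [4]).

**Theorem 13.** *Each of the following changes makes both satisfiability and finite satisfiability undecidable.*

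1. *Identifying any two of the three kinds.*
2. *Allowing in (A4), for some $1<i<k$, a witness to replace $x_i$.*
3. *Allowing equality.*
4. *Allowing $\mathcal{JF}$-sentences to be conjoined with Bernays–Schönfinkel sentences, or with $\mathcal{GN}$-sentences, that share their binary predicates.*

*Proof.* (1) Let $\forall xyz\exists w\,\gamma$ be a sentence with predicates of arity at most 2. Suppose a ternary predicate $p$ is sparse and also linear or uniform. Then

$$\forall xyz\,p(xyz)\ \wedge\ \forall xyz\,\big(p(xyz)\to\exists w\,\gamma\big)$$

is derivable, and is satisfiable over the same domains as the given sentence.

Suppose instead that linear and uniform predicates are identified. For each binary $r$, take a ternary $r'$ and write the adjacent sentence $\forall\mathbf x_3\,(r'(x_1x_2x_3)\leftrightarrow r(x_1x_2))$. In $\gamma$, replace each atom $r(uv)$ with distinct $u,v\in\{x,y,z\}$ by $r'(uvt)$, where $t$ is the third of these variables. The result is an instance of (J4).

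(2) Given a tile set, write a two-variable sentence saying that every element carries exactly one tile, that it has an $h$-successor and a $v$-successor, and that tiles match along $h$ and $v$. Add the condition

$$\forall xyz\,\big(h(xy)\wedge v(xz)\to\exists w\,(v(yw)\wedge h(zw))\big).\tag{$\dagger$}$$

Any model yields a tiling of the quadrant, and hence of the plane: choose an $h$-chain and a $v$-chain from one element, and fill in the squares using $(\dagger)$. Conversely, a periodic tiling yields a finite model on a torus. So it suffices to express $(\dagger)$.

Using adjacent sentences, define $p(\mathbf x_k)$ as $h(x_ix_{i+1})\wedge v(x_ix_{i-1})$, and $q(\mathbf x_k)$ as $v(x_{i+1}x_i)\wedge h(x_{i-1}x_i)$. Then $(\dagger)$ is equivalent to

$$\forall\mathbf x_k\,\exists w\,\big(p(\mathbf x_k)\to q(x_1\cdots x_{i-1}\,w\,x_{i+1}\cdots x_k)\big).$$

(3) By Proposition 1, we would obtain all $\forall^2\exists$-sentences with equality.

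(4) Define $\bar h$ as the complement of $h$ by a two-variable sentence. In the argument for (2), replace $(\dagger)$ by

$$\neg\exists xyzw\,\big(h(xy)\wedge v(xz)\wedge v(yw)\wedge\bar h(zw)\big).$$

This sentence is universal and belongs to $\mathcal{GN}$. It holds on a torus, and it implies $(\dagger)$ when every element has a $v$-successor. ∎

By part (2), the two ends of a context are exactly the positions at which (A4) can admit witnesses. That rule is a two-sorted form of Gödel's class, taken relative to an arbitrary adjacent context. We leave open how far guards and Maslov's prefixes can be relativized in the same way.
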